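\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Qu}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\es}{e_{\mathrm{s}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Leaf-wise intersections and stabilized displacement energy}
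\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hamiltonian diffeomorphism has a leaf-wise intersection point on a hypersurface of restricted contact type whenever its Hofer norm is below a stabilized displacement energy of the hypersurface. The ambient exact symplectic manifold is arbitrary, and the proof uses no holomorphic curves. In Liouville manifolds the new threshold dominates the minimal Reeb period and the symplectic homology capacity. Stabilization cannot be omitted: we construct non-displaceable hypersurfaces on which some Hamiltonian diffeomorphism has no leaf-wise intersection point.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\om=d\lambda)$ be an exact symplectic manifold and $\Sigma\subset M$ a closed hypersurface on which $\lambda$ restricts to a contact form $\alpha$. We write $L_x$ for the Reeb orbit through $x\in\Sigma$ and $\|\cdot\|$ for the Hofer norm. A point $x\in\Sigma$ is a leaf-wise intersection point of $\phi\in\Ham_c(M,\om)$ if $\phi(x)\in L_x$. Assuming that $M$ is convex at infinity and that $\Sigma$ bounds, Albers and Frauenfelder \cite{AF} found such a point whenever $\|\phi\|$ is smaller than the least period $\wp(\Sigma,\alpha)$ of a Reeb orbit contractible in $M$. They also found one for every $\phi$ if the Rabinowitz Floer homology $\RFH(M,\Sigma)$ is non-zero.

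A map which displaces $\Sigma$ has no leaf-wise intersection point. The best threshold one can hope for is therefore the displacement energy $e(\Sigma)\in[0,\infty]$.

\begin{Qu}
Does $\|\phi\|<e(\Sigma)$ force a leaf-wise intersection point?
\end{Qu}

We show that the answer is yes after stabilization, and no without it.

\begin{Def}\label{def:es}
For a function $f$ on the torus $\T^k$ let $\Gamma_f\subset T^*\T^k$ be the graph of $df$. The \emph{stabilized displacement energy} of a compact set $X\subset M$ is
\[
\es(X):=\inf\big\{\|\Psi\|\;\big|\;\Psi(X\times\Gamma_f)\cap(X\times\T^k)=\emptyset\big\}\in[0,\infty],
\]
where the infimum runs over $k\geq1$, $f\in C^\infty(\T^k)$ and $\Psi\in\Ham_c(M\times T^*\T^k)$.
\end{Def}

This is a variant of the stable displacement energy $e(X\times S^1)$ of \cite{Sch}. We allow tori of any dimension, and we do not charge for moving the torus by itself. Thus $\es(X)\leq e(X\times S^1)\leq e(X)$, and $\es(X)$ is finite if and only if $X\times\T^k$ is displaceable for some $k$.

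\begin{ThmA}
Every $\phi\in\Ham_c(M,\om)$ with $\|\phi\|<\es(\Sigma)$ has a leaf-wise intersection point. In particular, if no product $\Sigma\times\T^k$ is displaceable, then every $\phi\in\Ham_c(M,\om)$ has one.
\end{ThmA}

\begin{Rmk}
Nothing is assumed about $M$ at infinity or about the Reeb flow, and $\Sigma$ need not bound. The result holds for coisotropic submanifolds of restricted contact type in any codimension, see Theorem \ref{thm:coiso}.
\end{Rmk}

The proof turns a map without leaf-wise intersection points into an explicit displacing isotopy. Floer theory is needed only to compare $\es$ with the known thresholds. For a Liouville domain $W$ let $c_{\SH}(W)\in(0,\infty]$ be the infimum of all $a>0$ such that $1\in\HH^0(W;\Z/2)$ vanishes in the filtered symplectic homology $\SH^{<a}(W)$.

\begin{ThmB}
If $(M,\lambda)$ is the completion of a Liouville domain and $\Sigma$ is the connected boundary of a compact domain $W\subset M$, then
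\[
\wp(\Sigma,\alpha)\leq c_{\SH}(W)\leq\es(\Sigma)\leq e(\Sigma).
\]
If $\RFH(M,\Sigma)\neq0$, then $\es(\Sigma)=\infty$.
\end{ThmB}

So Theorem A contains both existence theorems of \cite{AF}. For the round sphere in $\R^{2n}$ the four numbers agree, hence no larger multiple of $\es$ works in Theorem A. Neither does $e$.

\begin{ThmC}
For every even $n\geq4$ there are $M^{2n}$ and $\Sigma$ as in Theorem B such that $\Sigma$ is not displaceable, but some $\phi\in\Ham_c(M,\om)$ has no leaf-wise intersection point on $\Sigma$.
\end{ThmC}

\begin{Rmk}
Theorem A gives global existence in cases where Rabinowitz Floer homology vanishes. Let $M=\{\pi|z_j|^2<1\text{ for all }j\}\subset\mathbb{C}^n$, and let $\Sigma\subset M$ be any hypersurface of restricted contact type which contains the torus $\{\pi|z_j|^2=\frac12\text{ for all }j\}$. A displacement of $\Sigma\times\T^k$ would displace the product of the equators in a product of two-spheres, which is impossible \cite{EP}. So every $\phi$ supported in $M$ has a leaf-wise intersection point.

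There are also examples in the setting of \cite{AF}. The proof of Theorem B is unchanged if the Floer complexes are twisted by a closed two-form on $M$, as in \cite{Rit}. Murphy and Siegel \cite{MS} constructed Weinstein domains $W$ whose symplectic homology vanishes while its twisted version does not. In the completion of such a domain $c_{\SH}(W)<\es(\partial W)=\infty$.
\end{Rmk}

\begin{Rmk}
If the motion of the auxiliary factor is charged as well, we lose a constant: a map $\phi$ without leaf-wise intersection points satisfies $\inf_N e(\Sigma\times\T^2\times S^N)\leq3\|\phi\|$, see Theorem \ref{thm:coiso}. We do not know whether Theorem A holds with $e(\Sigma\times S^1)$, or with $e(\Sigma)$ when $M=\R^{2n}$. We make no claim about multiplicities.
\end{Rmk}

\subsection{History and related work}

The problem goes back to Moser \cite{Mos} and Banyaga \cite{Ban}, who treated $C^1$-small maps. For restricted contact type hypersurfaces in $\R^{2n}$, Ekeland--Hofer \cite{EH1} and Hofer \cite{Hof} obtained a threshold given by a capacity of the enclosed domain. Ginzburg \cite{Gin} extended this to subcritical Stein manifolds, using the homological (spectral) capacity. The spectral capacity of a Liouville domain $W$ is at most $c_{\SH}(W)$ by \cite{BK}. G\"urel \cite{Gur} proved the analogue of the threshold $\wp$ in higher codimension. In completions of Liouville domains her threshold is at most $\es$, by \cite[Lemma 3.1]{Gur} and Lemma \ref{lem:spectral} below. Other classes of submanifolds are treated in \cite{Dra,Kan,Zil}, and multiplicities in \cite{AF,AM}. Ginzburg and G\"urel \cite{GG} showed that for general hypersurfaces there is no positive threshold.

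Stabilization by $T^*S^1$ was used in Hofer geometry by Polterovich \cite{Pol} and Schlenk \cite{Sch}. Floer-theoretic obstructions to stable displacement in closed manifolds appear in \cite{EP,DG}, and Theorem B is a result of the same kind. To our knowledge, an upper bound on a displacement energy had not been derived from the absence of leaf-wise intersections.

Several ideas below are borrowed. Composing $\phi$ with a flow along the leaves is the method of \cite{Hof,Gin,Gur}. Ostrover \cite{Ost} observed that a deformation which creates no fixed points is free of charge in the Lagrangian Hofer metric. This suggested Proposition \ref{prop:main}, which also runs the suspension argument of \cite{Pol} backwards. The step from $\Sigma$ to $W$ in Theorem B follows \cite{EH2} and \cite[\S13]{Rit}. Theorem C rests on Murphy's $h$-principle \cite{Mur}. Concentrating all potential intersections near a small set is inspired by the contactomorphisms without translated points of Cant \cite{Can} and Hedicke--Shelukhin \cite{HS}.

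\section{A family of conjugates}

Our sign convention is $\iota_{X_H}\om=-dH$. The flow of $H$ is $\phi_H^\tau$, its time-one map is $\phi_H$, and $\|H\|=\int_0^1(\max H_\tau-\min H_\tau)\,d\tau$. The auxiliary cotangent bundles $T^*Q\ni(\zeta,p)$ carry the form $d\zeta\wedge dp$, so that $\dot\zeta=-\partial_pH$ and $\dot p=\partial_\zeta H$. The core of the article is the following statement.

\begin{Prop}\label{prop:main}
Let $P$ be a symplectic manifold, $X\subset P$ compact, and $\psi\in\Ham_c(P)$ with $\|\psi\|<c$. Let $K:P\to[0,\infty)$ be smooth and compactly supported, with $K>2c$ on $X$. Assume that
\begin{equation}\label{eq:free}
\psi\circ\phi_K^s\text{ has no fixed point in }\supp K\text{ for }s\in[-1,1].
\end{equation}
Then $\es(X)<c$. Moreover, for some $N$ the displacement energy of $X\times S^1\times S^N$ in $P\times T^*(S^1\times S^N)$ is less than $3c$.
\end{Prop}

The proof follows four lemmas. Choose $H$ with $\phi_H=\psi$ and $\|H\|<c$. After subtracting a smooth function of time from $H$ we have
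\[
b:=\int_0^1\sup_P|H_\tau|\,d\tau<\frac c2\;.
\]
We first cut $K$ into small pieces.

\begin{Lemma}\label{lem:fragment}
There are compactly supported smooth functions $K_1,\dots,K_N\geq0$ such that for every $s\in[0,1]$ the maps $B_0:=\id$ and $B_i:=\phi_{K_1}^s\circ\dots\circ\phi_{K_i}^s$ have the following properties.
\begin{enumerate}
\item Both $\psi B_{i-1}$ and $\psi^{-1}B_{i-1}$ displace $\supp K_i$, for $i=1,\dots,N$.
\item $\sum_{i=1}^NK_i(B_i^{-1}B_Nx)>2c$ for all $x\in X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\psi^{-1}\phi_K^s$ fixes $z$, then $\psi\phi_K^{-s}$ fixes $\phi_K^s(z)$. So \eqref{eq:free} also holds for $\psi^{-1}$. Fix a Riemannian metric. By compactness there is $\epsilon>0$ with
\[
\mathrm{dist}(z,\psi^{\pm1}\phi_K^sz)\geq3\epsilon\qquad\text{for }z\in\supp K,\ s\in[0,1].
\]
Use a partition of unity to write $K=G_1+\dots+G_J$, where $G_j\geq0$ has support of diameter less than $\epsilon$. For a large integer $m$ put $N=mJ$, and let $K_1,\dots,K_N$ consist of $m$ copies of the block $G_1/m,\dots,G_J/m$.

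The composition of the time-$s$ maps in one block differs from $\phi_K^{s/m}$ by $O(m^{-2})$. By the usual error estimate for Euler's method, $B_i$ is within $O(1/m)$ of $\phi_K^{si/N}$, and $B_i^{-1}B_N$ is within $O(1/m)$ of $\phi_K^{s(N-i)/N}$. These estimates are uniform in $i$, in $s$ and on $P$. This gives (1) for large $m$.

Since $K$ is constant along its flow, we also get $K(B_i^{-1}B_Nx)=K(x)+O(1/m)$. Within one block the points $B_i^{-1}B_Nx$ vary by $O(1/m)$. Hence each block contributes $K(x)/m+O(m^{-2})$ to the sum in (2), and the sum converges uniformly to $K(x)$.
\end{proof}

For $u\in\R^N$ and $t\in[0,1]$ we set
\[
A_u:=\phi_{K_1}^{u_1}\circ\dots\circ\phi_{K_N}^{u_N},\qquad F_{u,t}(\tau,x):=tH(\tau,A_ux).
\]
The time-one map of $F_{u,t}$ is $A_u^{-1}\phi_{tH}A_u$. Given $(x,u,t)$, let $y$ be the image of $x$ under this map. Define
\[
x_N:=x,\quad y_N:=y,\quad x_{i-1}:=\phi_{K_i}^{u_i}(x_i),\quad y_{i-1}:=\phi_{K_i}^{u_i}(y_i),
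\]
so that $y_0=\phi_{tH}(x_0)$, and put
\[
\nu_i:=K_i(x_i)-K_i(y_i),\qquad\mu:=\int_0^1H\big(\tau,\phi_{tH}^\tau(x_0)\big)\,d\tau .
\]
Then $y$, $\nu\in\R^N$ and $\mu\in[-b,b]$ depend smoothly on $(x,u,t)$.

\begin{Lemma}\label{lem:suspension}
Let $Q$ be a closed manifold, and let $(u,t):Q\to\R^N\times[0,1]$ and $f:Q\to\R$ be smooth. Assume that the equation
\begin{equation}\label{eq:crit}
df+\sum_{i=1}^N\nu_i\,du_i+\mu\,dt=0\quad\text{in }T^*_\zeta Q
\end{equation}
has no solution $(x,\zeta)$ with $x,y\in X$. Then there is $\Psi\in\Ham_c(P\times T^*Q)$ with $\|\Psi\|\leq2b$ and $\Psi(X\times\Gamma_f)\cap(X\times Q)=\emptyset$. Moreover, $e(X\times Q)\leq2b+2\max|f|$.
\end{Lemma}

\begin{proof}
Regard $F=F_{u(\zeta),t(\zeta)}$ as a Hamiltonian on $P\times T^*Q$ which does not depend on $p$. Its time-one map is
\[
(x,\zeta,p)\longmapsto\Big(y,\ \zeta,\ p+\int_0^1\partial_\zeta F\,d\tau\Big),
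\]
where the integral is taken along the trajectory from $x$ to $y$. The integral of $\partial_tF$ is $\mu$. With $k_i:=K_i\circ\phi_{K_{i+1}}^{u_{i+1}}\circ\dots\circ\phi_{K_N}^{u_N}$ we have $\partial_{u_i}A_u=dA_u\cdot X_{k_i}$. Therefore, on $P$,
\[
\partial_{u_i}F=dF(X_{k_i})=-dk_i(X_F),
\]
and this integrates to $k_i(x)-k_i(y)=\nu_i$. So the points of $X\times\Gamma_f$ which are mapped into $X\times Q$ are exactly the excluded solutions of \eqref{eq:crit}.

Multiply $F$ by a compactly supported function with values in $[0,1]$ which equals $1$ near the set swept out by $X\times\Gamma_f$. The result has norm at most $2b$ and generates $\Psi$. For the last claim, cut off $F+f$ in the same way near the set swept out by $X\times Q$.
\end{proof}

Let $s\in[\frac12,1]$, $\xi\in[0,1]^N$ and $u=s\xi$. We call $(x,\xi,s,t)$ \emph{$\pm$-extremal} if $x,y\in X$ and $\xi$ maximizes the linear function $\pm\langle\,\cdot\,,\nu\rangle$ on $[0,1]^N$. The next lemma says that at an extremal point the conjugation acts on only one side of $\psi$.

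\begin{Lemma}\label{lem:extremal}
If $(x,\xi,s,1)$ is $\pm$-extremal, then $\pm\langle\xi,\nu\rangle>2c$.
\end{Lemma}

\begin{proof}
We treat the sign $+$. Then $\xi_i=1$ if $\nu_i>0$, and $\xi_i=0$ if $\nu_i<0$. We prove by induction on $i\geq1$ that
\begin{equation}\label{eq:induction}
x_0=B_i(x_i),\qquad y_i=y_0,\qquad\xi_i\nu_i=K_i(x_i).
\end{equation}
The first two identities are trivial for $i=0$. If they hold for $i-1$, then $y_{i-1}=\psi B_{i-1}(x_{i-1})$. By Lemma \ref{lem:fragment}(1), at most one of the numbers
\[
K_i(x_{i-1})=K_i(x_i),\qquad K_i(y_{i-1})=K_i(y_i)
\]
is non-zero. A zero of $K_i$ is a minimum, so it is fixed by the flow of $K_i$. There are three cases.
\begin{itemize}
\item If $K_i(x_i)>0$, then $\nu_i=K_i(x_i)$ and $\xi_i=1$. The point $y_i$ is fixed by the flow.
\item If $K_i(y_i)>0$, then $\nu_i<0$ and $\xi_i=0$. The point $x_i$ is fixed by the flow.
\item If both numbers vanish, then $\nu_i=0$ and both points are fixed by the flow.
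\end{itemize}
In each case $x_{i-1}=\phi_{K_i}^s(x_i)$, $y_{i-1}=y_i$ and $\xi_i\nu_i=K_i(x_i)$. This proves \eqref{eq:induction}. In particular $x_i=B_i^{-1}B_Nx$, and Lemma \ref{lem:fragment}(2) gives $\langle\xi,\nu\rangle>2c$. For the sign $-$ exchange $x$ with $y$, $\psi$ with $\psi^{-1}$, and $\nu$ with $-\nu$.
\end{proof}

Fix a smooth loop $\theta\mapsto(s(\theta),t(\theta))$, $\theta\in S^1=\R/\Z$, which runs once around the boundary of $[\frac12,1]\times[0,1]$. We require that it is monotone on each side, with $s$ increasing on the side $t=1$.

\begin{Lemma}\label{lem:loop}
There is a smooth function $h:S^1\to(0,c)$ such that
\begin{equation}\label{eq:loop}
\pm h'(\theta)+s'(\theta)\langle\xi,\nu\rangle+\mu\,t'(\theta)\neq0
\end{equation}
whenever $(x,\xi,s(\theta),t(\theta))$ is $\pm$-extremal.
\end{Lemma}

\begin{proof}
Put $g:=b|t'|-2c\max(s',0)$. We claim that at a $\pm$-extremal point
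\[
\pm\big(s'\langle\xi,\nu\rangle+\mu t'\big)\geq-g.
\]
On the side $t=1$ this is Lemma \ref{lem:extremal}. On the side $t=0$ we have $y=x$ and hence $\nu=0$. On the other two sides $s'=0$ and $|\mu|\leq b$.

Now $\int g\,d\theta=2b-c<0$. The continuous function $g+c-2b$ is larger than $g$ and has mean zero. Its positive part has integral less than $\int(b|t'|+c-2b)\,d\theta=c$. Let $h'$ be a sufficiently close smooth approximation with mean zero. Then $h'>g$, which gives \eqref{eq:loop}. The oscillation of $h$ is less than $c$, so the constant of integration can be chosen with $0<h<c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We choose $Q$ and $f$ so that solutions of \eqref{eq:crit} are nearly extremal.

Let $w:\R/4\Z\to\R$ be smooth and constant on $I_+=[0,1]$ and on $I_-=[2,3]$, with $w'<0$ on $(1,2)$ and $w'>0$ on $(3,4)$. The critical set of $\sum_jw(\vartheta_j)$ on $\T^{2N}=(\R/4\Z)^{2N}$ is the disjoint union of the cubes $I_\pm\times\dots\times I_\pm$. For each cube choose a sign which occurs at least $N$ times, and $N$ positions $j_1,\dots,j_N$ at which it occurs. Choose smooth maps $\varepsilon:\T^{2N}\to\R$ and $\xi:\T^{2N}\to\R^N$ such that near each cube, according to its chosen sign,
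\[
\varepsilon=1,\quad\xi_i=\vartheta_{j_i}\qquad\text{or}\qquad\varepsilon=-1,\quad\xi_i=\vartheta_{j_i}-2.
\]
On $Q=S^1\times\T^{2N}$ we set, for $R>0$,
\[
u=s(\theta)\xi(\vartheta),\qquad t=t(\theta),\qquad f=\varepsilon(\vartheta)h(\theta)+R\sum_{j=1}^{2N}w(\vartheta_j).
\]
Suppose that \eqref{eq:crit} has solutions with $x,y\in X$ for a sequence $R\to\infty$. Pass to a convergent subsequence. All terms of \eqref{eq:crit} other than $R\sum_jw'(\vartheta_j)d\vartheta_j$ are bounded, so the limit of $\vartheta$ lies in one of the cubes. Let $\pm$ be the sign chosen for this cube. For large $R$ the $\vartheta_{j_i}$-components and the $\theta$-component of \eqref{eq:crit} read
\begin{equation}\label{eq:components}
Rw'(\vartheta_{j_i})=-s\nu_i,\qquad\pm h'+s'\langle\xi,\nu\rangle+\mu t'=0.
\end{equation}
If the limit of $\nu_i$ is positive, then eventually $w'(\vartheta_{j_i})<0$, that is, $\vartheta_{j_i}\in(1,2)$. So the limit of $\xi_i$ is $1$ for the sign $+$ and $0$ for the sign $-$. If the limit of $\nu_i$ is negative, then eventually $\vartheta_{j_i}\in(3,4)$, and the limit of $\xi_i$ is $0$ for the sign $+$ and $1$ for the sign $-$. Thus the limit is $\pm$-extremal, and the second equation in \eqref{eq:components} contradicts Lemma \ref{lem:loop}. Hence Lemma \ref{lem:suspension} applies for large $R$ and gives $\es(X)\leq2b<c$.

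For the second claim consider the spheres
\[
S_m:=\Big\{(\xi_0,\xi)\in\R\times\R^N\;\Big|\;\sum_{i=0}^N(2\xi_i-1)^{2m}=1\Big\}.
\]
They bound convex bodies which converge to $[0,1]^{N+1}$ as $m\to\infty$. On $Q=S^1\times S_m$ take $u=s(\theta)\xi$, $t=t(\theta)$ and $f=(2\xi_0-1)h(\theta)$. At a solution of \eqref{eq:crit} the non-zero vector $(2h,s\nu)$ is normal to $S_m$. So $(\xi_0,\xi)$ maximizes $\pm\langle\,\cdot\,,(2h,s\nu)\rangle$ on the convex body for one of the two signs.

Suppose that there are solutions with $x,y\in X$ for infinitely many $m$, and take a limit along which the sign is constant. The limit maximizes the corresponding linear function on $[0,1]^{N+1}$. Since $h>0$, it has $2\xi_0-1=\pm1$ and is $\pm$-extremal. The $\theta$-component of \eqref{eq:crit} again contradicts Lemma \ref{lem:loop}. So $e(X\times Q)\leq2b+2\max h<3c$ for large $m$.
\end{proof}

\subsection{Proof of Theorem A}

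A coisotropic submanifold $\Sigma\subset(M,\om)$ of codimension $d\geq1$ has \emph{restricted contact type} if $\om$ has primitives $\lambda_1,\dots,\lambda_d$ on $M$ whose restrictions to $\ker\om|_\Sigma$ are pointwise linearly independent. Leaf-wise intersection points are defined using the leaves of $\ker\om|_\Sigma$. Theorem A is the case $d=1$ of the following result.

\begin{Thm}\label{thm:coiso}
Let $\Sigma$ be a closed coisotropic submanifold of restricted contact type and codimension $d$. If $\phi\in\Ham_c(M,\om)$ has no leaf-wise intersection point on $\Sigma$, then
\[
\es(\Sigma)\leq\|\phi\|\qquad\text{and}\qquad\inf_Ne(\Sigma\times\T^{d+1}\times S^N)\leq3\|\phi\|.
\]
\end{Thm}

Levels arbitrarily close to $\Sigma$ may still carry leaf-wise intersections along very long pieces of leaves. For this reason we do not verify \eqref{eq:free} on $M$ itself, but add a large torus which records the time spent on a leaf.

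\begin{proof}
Fix $c>\|\phi\|$ and a compactly supported $H$ with $\phi_H=\phi$ and $\|H\|<c$. Define $Y_i$ by $\iota_{Y_i}\om=\lambda_i$. For small $p\in\R^d$ the time-one map $\Phi_p$ of $\sum p_iY_i$ is defined on a fixed neighborhood of $\Sigma\cup\supp H$. It satisfies $\Phi_p^*\om=e^{p_1+\dots+p_d}\om$. The Hamiltonian
\[
H^p:=e^{p_1+\dots+p_d}\,H\circ\Phi_p^{-1},
\]
extended by zero, has time-one map $\phi_p=\Phi_p\phi\Phi_p^{-1}$. This map has no leaf-wise intersection point on the coisotropic submanifold $\Sigma_p:=\Phi_p(\Sigma)$.

No non-trivial combination of the $Y_i$ is tangent to $\Sigma$, because tangent vectors pair to zero with $\ker\om|_\Sigma$. So for small $\delta>0$ the $\Sigma_p$ with $|p|<3\delta$ foliate a neighborhood of $\Sigma$. Define an $\R^d$-valued map $r$ on this neighborhood by $r|_{\Sigma_p}=p$. For $\eta\in\R^d$ let $\varphi^\eta$ be the time-one map of $\langle\eta,r\rangle$. It preserves every leaf of every $\Sigma_p$.

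Let $P:=M\times T^*(\R^d/\ell\Z^d)$ with points $(x,q,p)$, where $\ell$ will be chosen last. All cut-off functions below are defined on $\R^d$ and take values in $[0,1]$. Take $\chi_1$ equal to $1$ for $|p|\leq\delta$ and supported in $|p|<2\delta$, and put $\widetilde H:=\chi_1(p)H^p$. We fix $\delta$ so small that $\|\widetilde H\|<c$. For $|p|\leq\delta$ the time-one map $\psi$ of $\widetilde H$ has the form
\[
\psi(x,q,p)=\big(\phi_p(x),\,q+v(x,p),\,p\big),\qquad|v|\leq\max|\partial_p\widetilde H|.
\]
Take $\chi$ supported in $|p|<\delta$ with $\chi(0)=1$, and set
\[
T:=\max|\partial_p\widetilde H|+3c\max|\nabla\chi|.
\]
There is $\delta'\in(0,\delta)$ such that
\begin{equation}\label{eq:short}
\phi_p(\varphi^\eta x)\neq x\qquad\text{if }|p|\leq\delta,\quad|\eta|\leq T,\quad|r(x)-p|\leq\delta'.
\end{equation}
Indeed, for $r(x)=p$ equality would make $\varphi^\eta x$ a leaf-wise intersection point of $\phi_p$ on $\Sigma_p$. The claim follows by compactness.

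Take $\kappa$ supported in the open $\delta'$-ball with $\kappa(0)=1$. Choose $\ell>T+3c\max|\nabla\kappa|$ and define
\[
K(x,q,p):=3c\,\chi(p)\,\kappa(r(x)-p).
\]
Then $K\geq0$ has compact support and equals $3c$ on $X:=\Sigma\times\{p=0\}$. On $\supp K$ the flow of $K$ preserves $r$ and $p$, and
\[
\phi_K^s(x,q,p)=\big(\varphi^\eta x,\ q+\eta-3cs\,\kappa\nabla\chi,\ p\big),\qquad\eta=3cs\,\chi\nabla\kappa .
\]
Suppose that $\psi\phi_K^s$ fixes a point of $\supp K$, where $|s|\leq1$. The total shift of $q$ lies in $\ell\Z^d$, and it is the sum of $\eta$ and a vector of length at most $T$. By the choice of $\ell$ the shift is zero. Hence $|\eta|\leq T$, which contradicts \eqref{eq:short}.

So Proposition \ref{prop:main} applies to $X\cong\Sigma\times\T^d$ in $P\cong M\times T^*\T^d$. By definition $\es(\Sigma)\leq\es(\Sigma\times\T^d)$. Letting $c\to\|\phi\|$ gives both inequalities.
\end{proof}

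\subsection{Spectral invariants and symplectic homology}

Let $(M,\lambda)$ be the completion of a Liouville domain. Let $H$ be compactly supported up to a constant. We write $\HF^{(a,a')}(H)$ for the $\Z/2$ Floer homology of the action $\int H\,d\tau-\int\gamma^*\lambda$ on contractible loops. It is defined using a small perturbation of $H$ with small negative slope at infinity. Then $\HF(H)\cong\HH^*(M)$, and $H\geq H'$ gives a filtered continuation map from $H$ to $H'$. Let $\sigma(H)$ be the infimum of all $a$ such that $1\in\HH^0(M)$ comes from $\HF^{<a}(H)$, see \cite{FS}.

On $M\times T^*\T^k$ we use the same definitions for Hamiltonians $G+H_1\oplus H_2$, where $G$, $H_1$, $H_2$ are compactly supported in $M\times T^*\T^k$, $M$, $T^*\T^k$ respectively. For data which split near infinity the maximum principle applies in each factor. We write $H'\#H$ for the concatenation in time which runs $H$ first. The following facts are standard.
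\begin{itemize}
\item[(F1)] $\sigma(H)$ lies in the action spectrum of $H$, which is nowhere dense. It is unchanged by reparametrization of time, $\sigma(0)=0$, and $\sigma(H)-\sigma(H')\leq\int\max(H_\tau-H'_\tau)\,d\tau$. See \cite{FS}.
\item[(F2)] $\sigma(H_1\oplus H_2)=\sigma(H_1)+\sigma(H_2)$, since the filtered complex of split data is a tensor product. See \cite[\S5]{EP}.
\item[(F3)] On $T^*\T^k$ we have $\sigma\geq\ell_+$, where $\ell_+$ is the Lagrangian spectral invariant of the fundamental class of the zero section. See \cite[Proposition 2.14]{MVZ}.
\item[(F4)] Let $K\geq0$ be autonomous and compactly supported, let $\sigma(K)<a$, and let $a'>0$. A class in $\HF^{<a'}(K)$ which vanishes in $\HF(K)$ vanishes in $\HF^{<a'+a}(K)$. Indeed, the natural map between these two filtered groups is continuation to $\HF^{<a'}(0)=\HH^*(M)$, followed by the product with a representative of $1$ in $\HF^{<a}(K)$. This is the argument of \cite{KS}.
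\item[(F5)] Let $X$ be a Liouville subdomain $W\subset M$, or a thin closed collar $W'$ of $\Sigma=\partial W$ in $W$. For $H$ non-negative on $X$ there are maps $\HF^{(a,a')}(H)\to\SH^{(a,a')}(X)$, compatible with continuation and with the exact sequences of action intervals. For small $\epsilon>0$ we have $\SH^{(-\epsilon,\epsilon)}(X)=\HH^*(X)$, and for $H=0$ the map into this group is restriction. The transfer map $\SH^{(a,a')}(W)\to\SH^{(a,a')}(W')$ is compatible with the exact sequences. It is an isomorphism for $0<a<a'$, and it is the restriction $\HH^*(W)\to\HH^*(\Sigma)$ on the interval $(-\epsilon,\epsilon)$. See \cite[\S2]{CFO} and \cite[\S\S2, 5]{CO}, where Hamiltonians have the opposite sign.
\end{itemize}

\begin{Lemma}\label{lem:spectral}
Let $X\subset M$ be compact and $a>\es(X)$. Then $X$ has a neighborhood $U$ such that $\sigma(K)<a$ for every function $K\geq0$ with compact support in $U$.
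\end{Lemma}

\begin{proof}
Choose $f\geq0$ and $\Psi=\phi_F$ as in Definition \ref{def:es}, with $\|F\|<a$. Let $\hat f$ be the pull-back of $f$ to $T^*\T^k$, cut off outside a disc bundle whose interior contains $\Gamma_f$. The time-one map of $F\#\hat f$ displaces $X\times\T^k$, and hence a neighborhood $U\times V$ of it.

Let $K\geq0$ be supported in $U$ and let $C>\max K$. Choose $\beta:T^*\T^k\to[0,C]$ compactly supported in $V$ and equal to $C$ near the zero section. Then $G:=K\beta/C$ is supported in $U\times V$. Therefore the action spectrum of $F\#\hat f\#sG$ does not depend on $s$, and $\sigma(F\#\hat f\#G)=\sigma(F\#\hat f)$ by (F1). Using (F1) again,
\[
\sigma(\hat f\#G)\leq\sigma(0\oplus\hat f)+\|F\|\leq\max f+\|F\|.
\]
From $(C-K)(C-\beta)\geq0$ we get $K\oplus\beta\leq G+C$. So (F1)--(F3) give
\[
\sigma(\hat f\#G)+C\geq\sigma(K)+\sigma(\hat f\#\beta)\geq\sigma(K)+\ell_+(\hat f\#\beta).
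\]
The chords of $\hat f\#s\beta$ with ends on the zero section are the critical points of $f$, with actions $f+sC$. Since $\ell_+(\hat f)=\max f$, continuity yields $\ell_+(\hat f\#\beta)=\max f+C$. Hence $\sigma(K)\leq\|F\|<a$.
\end{proof}

\subsection{Proof of Theorem B}

By Stokes' theorem the Liouville vector field points out of $W$, so $W$ is a connected Liouville domain. The inequality $\es\leq e$ follows by cutting off a displacing Hamiltonian in the fibers of $T^*S^1$. Below $\wp(\Sigma,\alpha)$ the part of $\SH^{<a}(W)$ generated by loops contractible in $M$ is $\HH^*(W)$. Thus $\wp\leq c_{\SH}$.

Let $a>\es(\Sigma)$ and take $U$ from Lemma \ref{lem:spectral}. Let $C>a+1$, and let $K:M\to[0,C]$ be supported in $U$ and equal to $C$ near a collar $W'$ of $\Sigma$. Put $H:=K-C\leq0$, so that $\sigma(H)<-1$. Fix a small generic $\epsilon>0$.

Let $z_0\in\HF^{<\epsilon}(H)$ be the continuation image of $1\in\HF^{<\epsilon}(0)$. The class $1$ is also represented by some $z_1\in\HF^{<-\epsilon}(H)$. By (F4), $z_0$ and $z_1$ agree in $\HF^{<a+\epsilon}(H)$. Hence $z_0$ vanishes in $\HF^{(-\epsilon,a+\epsilon)}(H)$. By (F5) the class $1\in\HH^*(\Sigma)$ vanishes in $\SH^{(-\epsilon,a+\epsilon)}(W')$. So it is the image under the connecting homomorphism of an element of
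\[
\SH^{(\epsilon,a+\epsilon)}(W')\cong\SH^{(\epsilon,a+\epsilon)}(W).
\]
The connecting homomorphism of $W$ maps this element to a class $z\in\HH^*(W)$ which restricts to $1$ on $\Sigma$ and vanishes in $\SH^{<a+\epsilon}(W)$. The degree zero part of $z$ is $1$, so $z$ is invertible. The kernel of the module map $\HH^*(W)\to\SH^{<a+\epsilon}(W)$ is an ideal, and therefore contains $1$. This proves $c_{\SH}(W)\leq\es(\Sigma)$.

Finally, $\RFH(M,\Sigma)\neq0$ implies that the unital ring $\SH(W)$ is non-zero, by \cite{CFO} and \cite[Theorem 13.3]{Rit}. Then $c_{\SH}(W)=\infty$. \qed

\subsection{A flexible domain}

Let $n\geq4$ be even. Let $\Lambda\subset S^{2n-1}$ be a loose Legendrian sphere which is formally isotopic to the standard unknot, see Theorem \ref{thm:murphy}. Fix a compact loose chart. After an isotopy of the parametrization of $\Lambda$ by $\{|q|=1\}\subset\R^n$, the chart meets $\Lambda$ only in the open hemisphere $\{q_1<0\}$.

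Attach a Weinstein handle to the standard ball along $\Lambda$ and call the result $(W_0,\lambda_0)$. The formal class of $\Lambda$ determines the smooth framed attaching sphere, so $W_0$ is diffeomorphic to the disc cotangent bundle of $S^n$. In particular $Y:=\partial W_0$ is connected, and $\HH_n(W_0;\Z)$ contains a class of self-intersection $\pm2$.

We use the usual model \cite{CE}. The handle is a neighborhood of $\{p=0\}$ in $\{|q|\leq1\}\subset\R^n\times\R^n$, with $\lambda_0=p\,dq+d\langle q,p\rangle$. It is glued to the ball along $\{|q|=1\}$, and we shape it so that its part over $\{|q|\leq\frac12\}$ is $\{|p|\leq\rho\}$. The skeleton is the compact set $\Sk=\{o\}\cup D$. Here $o$ is the center of the ball, and the Lagrangian submanifold $D\cong\R^n$ consists of the core $\{p=0\}$ and the open cone over $\Lambda$.

Let $\chi=\chi(|q|)$ be smooth and non-decreasing, zero for $|q|\leq\frac18$ and one for $|q|\geq\frac14$. Define $\lambda:=p\,dq+d(\chi\langle q,p\rangle)$ on the handle and $\lambda:=\lambda_0$ elsewhere. On the handle the Liouville flow of $\lambda$ is
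\[
\dot q=-\chi q,\qquad\dot p=(1+\chi)p+\chi'\langle q,p\rangle\frac{q}{|q|}.
\]
Thus $|q|$ does not increase and $\langle p,\dot p\rangle\geq|p|^2$. So $(W_0,\lambda)$ is a Liouville domain with the same skeleton. Let $M$ be its completion and $\pi:M\setminus\Sk\to Y$ the projection along the Liouville flow. For $|q|<\frac18$ put $\Lambda_q:=\{q\}\times\{|p|=\rho\}\subset Y$. Then
\begin{equation}\label{eq:projection}
\pi(q,p)\in\Lambda_q\qquad\text{for }|q|<\tfrac18,\quad0<|p|\leq\rho.
\end{equation}

\begin{Prop}\label{prop:separate}
There are a point $q_*$ with $|q_*|<\frac18$, a positive function $g$ on $Y$, and disjoint open sets $\Omega_0\supset\Lambda_0$ and $\Omega_1\supset\Lambda_{q_*}$ in $Y$ which are invariant under the Reeb flow of $g\lambda|_Y$.
\end{Prop}

We prove this in Appendix \ref{appendix}.

\subsection{Proof of Theorem C}

Choose open discs $D_0\ni0$ and $D_1\ni q_*$ in $\{|q|<\frac18,\ p=0\}\subset D$ such that $\Lambda_q\subset\Omega_i$ for $q\in D_i$. We first construct $\phi\in\Ham_c(M,\om)$ with
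\begin{equation}\label{eq:skeleton}
x\in\Sk\text{ and }\phi(x)\in\Sk\quad\Longrightarrow\quad x\in D_0\text{ and }\phi(x)\in D_1.
\end{equation}
Finitely many compactly supported Hamiltonian vector fields span $TM$ along $\Sk$. By Sard's theorem some $\phi_0\in\Ham_c(M,\om)$ makes each of $\{o\}$ and $D$ transverse to each of $\{o\}$ and $D$. Then $E:=\Sk\cap\phi_0(\Sk)$ is compact and equals the transverse intersection $D\cap\phi_0(D)$. So $E$ is finite.

A compactly supported isotopy of the Lagrangian $D$ extends to a compactly supported Hamiltonian isotopy which preserves $\Sk$. Hence there are $\psi_0,\psi_1\in\Ham_c(M,\om)$ preserving $\Sk$ with $\psi_0(\phi_0^{-1}E)\subset D_0$ and $\psi_1(E)\subset D_1$. The map $\phi:=\psi_1\phi_0\psi_0^{-1}$ satisfies \eqref{eq:skeleton}.

For $\epsilon>0$ let $\Sigma_\epsilon$ be obtained from $Y$ by moving each point $y$ for time $\log(\epsilon g(y))$ along the Liouville flow. Then $\pi$ identifies $\lambda|_{\Sigma_\epsilon}$ with $\epsilon g\lambda|_Y$. Suppose that $\phi$ has leaf-wise intersection points $x_\epsilon\in\Sigma_\epsilon$ for a sequence $\epsilon\to0$. A subsequence converges to a point $x\in\Sk$ with $\phi(x)\in\Sk$. By \eqref{eq:skeleton} and \eqref{eq:projection}, eventually $\pi(x_\epsilon)\in\Omega_0$ and $\pi(\phi(x_\epsilon))\in\Omega_1$. But no Reeb orbit meets both sets. So for small $\epsilon$ the map $\phi$ has no leaf-wise intersection point on $\Sigma:=\Sigma_\epsilon$.

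Let $W$ be the domain bounded by $\Sigma$, and suppose that $\psi\in\Ham_c(M,\om)$ displaces $\Sigma$. If $\psi(\Sigma)\subset W$, then the connected unbounded set $M\setminus\operatorname{int}W$ misses $\psi(\Sigma)$ and hence $\psi(W)$. This is impossible, since $\psi$ preserves volume. Likewise $\Sigma\not\subset\psi(W)$. As $\Sigma$ is connected, neither boundary meets the other domain. So $W\cap\psi(W)$ is open and compact, and therefore empty. This contradicts the existence of a class in $\HH_n(W;\Z)$ with non-zero self-intersection. \qed

\appendix

\section{A Reeb flow separating two fibers}\label{appendix}

\subsection{Preparations}

A formal Legendrian embedding is a smooth embedding together with a homotopy of bundle monomorphisms from its differential to a Legendrian monomorphism. By homotopy lifting, this structure can be carried along any smooth isotopy. We use the following $h$-principle, see \cite{Mur} and \cite[\S7.7]{CE}.

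\begin{Thm}[Murphy]\label{thm:murphy}
Consider embeddings of a closed connected manifold into a contact manifold of dimension at least five.
\begin{enumerate}
\item Every formal Legendrian embedding is formally isotopic to a loose Legendrian embedding.
\item Formally isotopic loose Legendrian embeddings are Legendrian isotopic.
\end{enumerate}
\end{Thm}

\begin{Lemma}\label{lem:meridian}
There is a contactomorphism $\Theta:(Y\setminus\Lambda_0,\ker\lambda)\to S^{2n-1}\setminus\Lambda$ such that $\Theta(y)$ approaches $\Lambda$ as $y$ approaches $\Lambda_0$. For $q_*=(\delta,0,\dots,0)$ with $\delta>0$ small, $\Lambda$ is loose in $Y':=S^{2n-1}\setminus\Theta(\Lambda_{q_*})$.
\end{Lemma}

\begin{proof}
On $Y\cap\{|q|\leq\frac12\}$ put
\[
\kappa(q,p):=(q',p),\qquad q':=q-\frac{1-\chi}{2\rho^2}\langle q,p\rangle\,p .
\]
For fixed $p$ this map preserves each line parallel to $p$. In the coordinate $v=\langle q,p\rangle$ on such a line it is $v\mapsto\frac12(1+\chi)v$, which has derivative at least $\frac12$. It is the identity for $|q|\geq\frac14$. So $\kappa$ extends by the identity to a diffeomorphism of $Y$, which fixes $\Lambda_0$. Since $\langle p,dp\rangle=0$ on this part of $Y$,
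\[
p\,dq'=p\,dq-\tfrac12d\big((1-\chi)\langle q,p\rangle\big),\qquad\langle q',p\rangle=\tfrac12(1+\chi)\langle q,p\rangle .
\]
Hence $\kappa^*(\lambda_0|_Y)=\lambda|_Y$.

The backward Liouville flow of $\lambda_0$ gives a contactomorphism $\Theta_0:(Y\setminus\Lambda_0,\ker\lambda_0)\to S^{2n-1}\setminus\Lambda$. For $|q|\leq\frac12$ it is $\Theta_0(q,p)=(q/|q|,|q|^2p)$. Thus $\Theta:=\Theta_0\circ\kappa$ has the first property.

On $\Lambda_{q_*}$ we have $q'_1\geq\delta/2$ and $|q'|\leq\delta$. Therefore
\[
\Theta(\Lambda_{q_*})\subset\{|q|=1,\ q_1>0,\ |p|\leq\rho\delta^2\}.
\]
As $\delta\to0$ these sets accumulate only on the hemisphere $\{q_1\geq0\}$ of $\Lambda$. So for small $\delta$ they miss the compact loose chart.
\end{proof}

\subsection{Proof of Proposition \ref{prop:separate}}

Identify a neighborhood of $\Lambda$ in $Y'$ with a neighborhood of the zero section in $J^1S^{n-1}=T^*S^{n-1}\times\R$. A small cosphere bundle $S\subset T^*S^{n-1}\times\{0\}$ is a closed contact submanifold of codimension two with trivial normal bundle. By the contact neighborhood theorem it has a neighborhood $S\times\{r<2r_0\}\subset Y'$ with contact form $\alpha_S+r^2d\varphi$. Here $\alpha_S$ is a contact form on $S$ and $(r,\varphi)$ are polar coordinates. The Reeb vector field of this form is tangent to the boundary of $V:=\{r<r_0\}$.

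Since $n-1$ is odd, $S\to S^{n-1}$ has a section. So $\Lambda$ is smoothly isotopic in $Y'$ to a sphere in $V$. Carry the formal Legendrian structure along this isotopy and apply Theorem \ref{thm:murphy}(1) inside $V$. We obtain a loose Legendrian sphere $\Lambda'\subset V$ which is formally isotopic to $\Lambda$ in $Y'$. By Lemma \ref{lem:meridian}, Theorem \ref{thm:murphy}(2) and contact isotopy extension, a compactly supported contact isotopy of $Y'$ takes $\Lambda'$ to $\Lambda$. Let $V'$ be the image of $V$. Then $\Lambda\subset V'$, and the compact set $\overline{V'}$ misses $\Theta(\Lambda_{q_*})$.

The set $\Omega_0:=\Lambda_0\cup\Theta^{-1}(V'\setminus\Lambda)$ is open by Lemma \ref{lem:meridian}. Its boundary is the closed hypersurface $\Theta^{-1}(\partial V')$, and $\Omega_1:=Y\setminus\overline{\Omega_0}$ contains $\Lambda_{q_*}$. Transport $\alpha_S+r^2d\varphi$ to a neighborhood of $\partial\Omega_0$. Up to sign, this gives a form $g\lambda|_Y$ with $g>0$ whose Reeb vector field is tangent to $\partial\Omega_0$. Extend $g$ from a smaller neighborhood to a positive function on $Y$. The Reeb flow then preserves $\partial\Omega_0$, and hence $\Omega_0$ and $\Omega_1$. \qed

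\end{document}
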